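\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability of two-component peakons]{A short proof of the orbital stability of two-component peakons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He, Liu and Qu that the peakons of the two-component Novikov system are orbitally stable in the energy space. It rests on one identity, which writes a conserved quantity as the interaction of two nonnegative densities. The identity also improves the known bound $O(\delta^{1/4})$ to the optimal bound $O(\delta)$. We then reduce the stability of train-profiles to the estimate for one peakon by cutting the solution into pieces, without modulation theory or induction.
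\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the peaked solitary waves of the two-component Novikov system \cite{Li}
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&m_t+uvm_x+(2vu_x+uv_x)m=0,\quad m=u-u_{xx},\\
&n_t+uvn_x+(2uv_x+vu_x)n=0,\quad n=v-v_{xx}.
\end{aligned}
\right.
\end{equation}
The case $u=v$ is the Novikov equation \cite{HW,Nov}, a cubic relative of the Camassa--Holm (CH) equation \cite{CH}. With the notation $\varphi_z(x)=e^{-|x-z|}$, the positive peakons of \eqref{sys} are
\[
(u,v)=(a\varphi_{ct},\,b\varphi_{ct}),\qquad a,b>0,\quad c=ab.
\]

The stability theory of peakons begins with Constantin and Strauss \cite{CS}, who controlled the height of a solution of the CH equation by a polynomial inequality between two conserved quantities. El Dika and Molinet \cite{DM} treated trains of CH peakons by combining that inequality with the monotonicity method of Martel, Merle and Tsai \cite{MMT}. The corresponding results for the Novikov equation are in \cite{LLQ,Pal}; see also \cite{CP}. For system \eqref{sys}, multipeakons are studied in \cite{CSz} and conservative weak solutions in \cite{KR}. The stability of its peakons and of their trains was proved by He, Liu and Qu \cite{HLQ}, and we know of no other proof. Our purpose is to simplify theirs.

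Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and scalar product of $H^1(\R)$, and integrals without limits are over $\R$. The conserved quantities we need are
\begin{gather*}
E_u=\|u\|^2,\qquad E_v=\|v\|^2,\qquad H=\langle u,v\rangle,\\
F=\frac13\int\Big(4uv(uv+u_xv_x)-(u^2-u_x^2)(v^2-v_x^2)\Big)\,dx.
\end{gather*}
We call a solution of \eqref{sys} on $[0,T)$ \emph{admissible} if
\[
u,v\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})\quad\text{for some } s\ge3,
\]
and its initial data satisfy $u_0-u_{0xx}\ge0$ and $v_0-v_{0xx}\ge0$. These are the strong solutions considered in \cite{HLQ}. The main theorem is the following.

\begin{theorem}\label{thm1}
Let $a,b>0$. There is a constant $C=C(a,b)$ such that, if $0<\delta\le1$ and an admissible solution satisfies
\[
\|u_0-a\varphi_0\|+\|v_0-b\varphi_0\|<\delta,
\]
then for every $t\in[0,T)$ and every maximum point $\xi(t)$ of $u(t,\cdot)v(t,\cdot)$,
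\begin{equation}\label{main}
\|u(t)-a\varphi_{\xi(t)}\|+\|v(t)-b\varphi_{\xi(t)}\|\le C\delta^{1/2}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{HLQ}, where the bound is $\delta^{1/4}$ times a constant that may also depend on the $H^s$ norms of the data. (For $\delta>1$ that bound is trivial, since the left side of \eqref{main} never exceeds $\|u_0\|+\|v_0\|+\sqrt2(a+b)$.)

The proof rests on the identity
\begin{equation}\label{key}
D:=H^2-3F=\int AB\,dx+2\iint_{x<y}A(x)B(y)\,dx\,dy,
\end{equation}
where $A=(u-u_x)(v-v_x)$ and $B=(u+u_x)(v+v_x)$ are nonnegative. For a peakon, $A$ vanishes to the left of the crest and $B$ vanishes to the right, so $D=0$. Near a peakon $D$ is therefore small. Since $D$ is conserved, $A$ remains almost entirely to the right of $B$ at all times, and this keeps the solution near a peakon.

The factors $u\pm u_x$ and the expansion \eqref{basic} below come from \cite{CS}, and the use of $M=\max uv$ comes from \cite{HLQ}. The proof in \cite{HLQ} constructs a piecewise auxiliary multiplier to obtain an inequality equivalent to $(H-2M)^2\le D$. It then estimates the variation of $F$ term by term and compares two polynomials. Formula \eqref{key} replaces these three steps, because both a lower and an upper bound for $D$ can be read off from it. Its double integral has the form of Glimm's interaction potential \cite{Gl}. In a related spirit, Chen and Qiao \cite{CQ} measure the distance to a peakon of the $b$-family by a sum over pairs of peaks, and Liu, Luo, Wang and Yin \cite{LLWY} use a conserved nonnegative deficit for the periodic Degasperis--Procesi equation. Both of those arguments use the conservation of $\int m\,dx$, which is not available for \eqref{sys}.

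\begin{remark}
A second look at \eqref{key} replaces $\delta^{1/2}$ by $\delta$ in \eqref{main}, which is optimal. This is Proposition \ref{sharp}. It is not needed for either theorem.
\end{remark}

We also recover the result on train-profiles \cite[Theorem 1.2]{HLQ}, with $L^{-1/4}$ in place of $L^{-1/8}$.

\begin{theorem}\label{thm2}
Let $0<a_1<\dots<a_N$ and $0<b_1<\dots<b_N$. There are $C,\epsilon_0,L_0>0$ with the following property. Suppose that an admissible solution satisfies
\[
\Big\|u_0-\sum_{i=1}^Na_i\varphi_{z_i^0}\Big\|+\Big\|v_0-\sum_{i=1}^Nb_i\varphi_{z_i^0}\Big\|\le\epsilon<\epsilon_0,
\qquad z_i^0-z_{i-1}^0\ge L>L_0.
\]
Then for each $t\in[0,T)$ there are points $\xi_i(t)$ with $\xi_i(t)-\xi_{i-1}(t)>L/2$ and
\[
\Big\|u(t)-\sum_{i=1}^Na_i\varphi_{\xi_i(t)}\Big\|+\Big\|v(t)-\sum_{i=1}^Nb_i\varphi_{\xi_i(t)}\Big\|\le C\big(\epsilon^{1/4}+L^{-1/4}\big).
\]
\end{theorem}

From \cite{MMT,DM,HLQ} we keep the continuity argument, the almost monotonicity of the energy to the right of a moving point, and a summation by parts. Our weights move along straight lines fixed in advance, so no modulation is needed. We cut the solution into $N$ pairs to which the estimate for one peakon applies unchanged. This avoids the localized inequalities, the monotonicity of a localized $H$, and the induction in \cite{HLQ}.

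Section 2 verifies the sign property and the conservation laws. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4.

\section{Preliminaries}

The kernel of $(1-\partial_x^2)^{-1}$ is $P=\varphi_0/2$. Hence, for $f\in H^1$ and $a,z\in\R$,
\begin{equation}\label{basic}
\langle f,\varphi_z\rangle=2f(z),\qquad \|f-a\varphi_z\|^2=\|f\|^2-4af(z)+2a^2.
\end{equation}
The choice $a=f(z)$ shows that $2f(z)^2\le\|f\|^2$. We work in the convex cone
\[
\K=\{f\in H^1(\R):\ |f_x|\le f\ \text{a.e.}\},
\]
which contains every $\varphi_z$. The next lemma is known (see \cite[Section 2]{HLQ}). We include a proof to keep the paper self-contained.

\begin{lemma}\label{cons}
Along an admissible solution, $m,n\ge0$ and $u,v\in\K$, and $E_u,E_v,H,F$ are constant.
\end{lemma}

\begin{proof}
For $m_-=\min(m,0)$, system \eqref{sys} gives $\frac{d}{dt}\int m_-^2=-\int(3vu_x+uv_x)m_-^2$. By Gronwall's lemma $m\ge0$, and so $u\pm u_x=(P\pm P_x)*m\ge0$. The system is symmetric in $u$ and $v$, so the same holds for $n$ and $v$.

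Set
\begin{gather*}
U=u^2-u_x^2,\qquad V=v^2-v_x^2,\qquad W=uv-u_xv_x,\\
X=Vm+2Wn,\qquad Y=Un+2Wm.
\end{gather*}
Then $U_x=2u_xm$, $V_x=2v_xn$ and $W_x=u_xn+v_xm$. The first equation of \eqref{sys} gives
\begin{equation}\label{mt}
m_t=-(uvm)_x-\tfrac12vU_x,\qquad um_t=-(u^2vm)_x.
\end{equation}
Thus $\dot E_u=2\int um_t=0$, and likewise $\dot E_v=0$. Since $vm-un=(uv_x-vu_x)_x$,
\[
\dot H=\int(vm_t+un_t)=\int(uv_x-vu_x)(vm-un)=0.
\]
Next, $(v_xU)_x+Y=vU+2uvm$, so \eqref{mt} reads $2m_t=(1-\partial_x^2)(v_xU)-Y_x$. Therefore
\begin{equation}\label{ut}
2u_t=v_xU-P_x*Y,\qquad 2u_{xt}=vU+2uvm-P*Y,
\end{equation}
and symmetrically $2v_t=u_xV-P_x*X$. The variational derivatives of $3F$ in $u$ and $v$ are $2X$ and $2Y$. As $P_x$ is odd,
\[
3\dot F=2\int(Xu_t+Yv_t)=\int(v_xUX+u_xVY)=\int(UVW)_x=0.\qedhere
\]
\end{proof}

\section{Stability of two-component peakons}

In this section constants depend only on $a$ and $b$. The two lemmas concern an arbitrary pair $u,v\in\K$ and do not involve time. We write $M=\max uv=u(\xi)v(\xi)$.

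\begin{lemma}\label{inter}
For $u,v\in\K$, identity \eqref{key} holds, and
\begin{equation}\label{two}
\tfrac12(H-2M)^2\le D\le4H(H-2M).
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le A,B\le4uv$, $A+B=2(uv+u_xv_x)$ and $B-A=2(uv)_x$. Hence $\int A=\int B=H$, and
\begin{equation}\label{ab}
\alpha+\beta=H-2uv,\qquad\text{where}\quad\alpha(x)=\int_{-\infty}^xA,\quad\beta(x)=\int_x^\infty B.
\end{equation}
Since $\int\alpha A=\int\beta B=H^2/2$, the definition of $F$ gives
\[
3F+\int AB=\int2uv(A+B)=\int(H-\alpha-\beta)(A+B)=H^2-\int\alpha B-\int\beta A.
\]
Each of the last two integrals equals the double integral in \eqref{key}. This proves \eqref{key}.

Choose $z$ with $\alpha(z)=\beta(z)$, by the intermediate value theorem. By \eqref{ab}, this common value is at least $(H-2M)/2\ge0$. Keeping only the region $x<z<y$ in \eqref{key} gives $D\ge2\alpha(z)\beta(z)$, and the lower bound follows.

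If $x<y$, then $x<\xi$ or $y>\xi$. So the double integral is at most $H(\alpha+\beta)(\xi)$. Also $\int AB\le2H(\alpha+\beta)(\xi)$, because $A,B\le4M\le2H$. As $(\alpha+\beta)(\xi)=H-2M$, the upper bound follows.
\end{proof}

\begin{lemma}\label{close}
Let $u,v\in\K$. If $|E_u-2a^2|$, $|E_v-2b^2|$, $|H-2ab|$ and $\sqrt D$ are all at most $\theta$, then $\|u-a\varphi_\xi\|+\|v-b\varphi_\xi\|\le C\theta^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{two}, $2M\ge H-\sqrt{2D}\ge2ab-3\theta$. By \eqref{basic} and the inequality of arithmetic and geometric means,
\begin{align*}
\Big\|\frac ua-\varphi_\xi\Big\|^2+\Big\|\frac vb-\varphi_\xi\Big\|^2
&=\frac{E_u}{a^2}+\frac{E_v}{b^2}+4-4\Big(\frac{u(\xi)}a+\frac{v(\xi)}b\Big)\\
&\le\frac{\theta}{a^2}+\frac{\theta}{b^2}+8\Big(1-\sqrt{\frac M{ab}}\Big)\le C\theta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $u_0=a\varphi_0+f$ and $v_0=b\varphi_0+g$. At $t=0$, the differences $E_u-2a^2$, $E_v-2b^2$ and $H-2ab$ are $O(\delta)$, and \eqref{basic} gives
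\[
H-2M\le H-2u_0(0)v_0(0)=\langle f,g\rangle-2f(0)g(0)\le\delta^2.
\]
Hence $D=O(\delta^2)$ by \eqref{two}. Since $E_u,E_v,H,D$ are conserved, Lemma \ref{close} applies at every time with $\theta=C\delta$.
\end{proof}

The lower bound in \eqref{two} discards the term $\int AB$. Keeping it gives the best exponent.

\begin{prop}\label{sharp}
Theorem \ref{thm1} holds with $C\delta$ on the right side of \eqref{main}.
\end{prop}

\begin{proof}
Fix $t$ and write $u/a=f+g$, $v/b=f-g$. Both $E:=\|f\|^2$ and $\|g\|^2$ are linear combinations of $E_u,E_v,H$, so they are conserved. Thus $E=2+O(\delta)$ and $\|g\|=O(\delta)$. By Theorem \ref{thm1} we may take $\delta$ so small that $E\ge1$.

Let $A,B,\alpha,\beta$ now refer to the pair $(f,f)$. The densities $A,B$ exceed those of $(u/a,v/b)$ by $(g\mp g_x)^2$, which have integral $\|g\|^2$. All these densities are bounded in $L^1\cap L^\infty$, so \eqref{key} gives
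\[
D[f,f]=(ab)^{-2}D[u,v]+O(\delta^2)=O(\delta^2).
\]
Put $\hat\alpha=A+2\alpha$ and $\hat\beta=B+2\beta$. Then $D[f,f]=\int A\hat\beta=\int B\hat\alpha$, and
\[
\hat\alpha_x=2(f-f_x)(f-f_{xx})\ge0,\qquad\hat\beta_x=-2(f+f_x)(f-f_{xx})\le0.
\]
So $\hat\alpha$ rises from $0$ to $2E$, $\hat\beta$ falls from $2E$ to $0$, and they agree at some point $z$. Their common value is at least $E/2$, because $\hat\alpha+\hat\beta=2E-2f^2+2f_x^2\ge E$ by \eqref{ab}. Therefore
\[
2D[f,f]\ge\hat\beta(z)\alpha(z)+\hat\alpha(z)\beta(z)\ge\tfrac12E\big(E-2f(z)^2\big).
\]
Since $\xi$ maximizes $f^2-g^2$, we have $f(\xi)^2\ge f(z)^2-C\delta^2$. It follows that
\[
\|f-f(\xi)\varphi_\xi\|^2=E-2f(\xi)^2=O(\delta^2).
\]
In particular $f(\xi)=1+O(\delta)$, and so $\|f\pm g-\varphi_\xi\|=O(\delta)$.
\end{proof}

The exponent $1$ cannot be increased. Indeed, take as data mollifications of $((1+\lambda)a\varphi_0,b\varphi_0)$ with $\lambda>0$ small. Since $\|u\|$ is conserved, the solution stays at distance at least a fixed multiple of $\lambda$ from every $(a\varphi_z,b\varphi_z)$.

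\section{Stability of train-profiles}

In this section constants depend only on the $a_i$ and $b_i$. Put $a_0=b_0=0$, $c_i=a_ib_i$ and
\begin{gather*}
\kappa=\tfrac18\min_{1\le i\le N}(c_i-c_{i-1}),\qquad z_i(t)=z_i^0+c_it,\qquad r(t)=\tfrac L8+\kappa t,\\
\tau=\epsilon+L^{-1},\qquad\eta=\tau^{1/8}.
\end{gather*}
Then $z_i(t)-z_{i-1}(t)\ge8r(t)$. We choose $\epsilon_0$ and $L_0$ so that $\tau$ is as small as required below. Quantities that are exponentially small in $L$ are $O(\tau)$.

Call a time $t$ \emph{good} if there are points $x_i=x_i(t)$ such that
\begin{equation}\label{good}
|x_i-z_i(t)|\le r(t),\qquad\Big\|u(t)-\sum_ia_i\varphi_{x_i}\Big\|+\Big\|v(t)-\sum_ib_i\varphi_{x_i}\Big\|\le\eta.
\end{equation}
The time $0$ is good, with $x_i(0)=z_i^0$. In the next three subsections we assume that all times in $[0,t_0]$ are good, and we improve both inequalities in \eqref{good}.

The $x_i$ are at least $6r\ge3L/4$ apart. Hence $\int\varphi_{x_i}\varphi_{x_j}=O(\tau)$ for $i\ne j$, and
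\begin{equation}\label{near}
(u,v)(t,y)=(a_i,b_i)\,e^{-|y-x_i(t)|}+O(\eta)\qquad\text{if }|y-z_i(t)|\le r(t).
\end{equation}

\subsection{Control of the positions of the peakons}

\begin{lemma}\label{pos}
For $t\in[0,t_0]$ we have $|x_i(t)-z_i(t)|\le r(t)/4$.
\end{lemma}

\begin{proof}
Let $|y-z_i(t)|\le r(t)$ and put $h=\varphi_y|uv-c_i|$, so that $\|h\|\le C$. By \eqref{mt} and the inequalities $m,U\ge0$,
\[
|u_t+c_iu_x|(t,y)=\Big|\frac12\int\varphi_y'(uv-c_i)m+\frac14\int(\varphi_yv)_xU\Big|\le\frac12\int hm+C\int U.
\]
We have $h(x_i)=O(\eta)$ by \eqref{near}, and $h(x_j)=O(e^{-6r})$ for $j\ne i$. So \eqref{basic} and \eqref{good} give
\[
\int hm=\langle h,u\rangle=2\sum_ja_jh(x_j)+O(\eta)=O(\eta).
\]
The quadratic form $\int U=\int(u^2-u_x^2)$ vanishes on each $\varphi_{x_j}$, so $\int U=O(\eta)$ by \eqref{good}. Thus $(u_t+c_iu_x)(t,y)=O(\eta)$.

Let $0\le t_1\le t_2\le\min(t_1+1,t_0)$. The line $y(t)=x_i(t_1)+c_i(t-t_1)$ satisfies $|y(t)-z_i(t)|\le r(t)$ for $t\ge t_1$. Integrating along it gives
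\[
u(t_2,y(t_2))=u(t_1,x_i(t_1))+O(\eta)=a_i+O(\eta).
\]
By \eqref{near}, this forces $|x_i(t_2)-y(t_2)|\le C\eta$. Summing over time steps of length at most one, we obtain $|x_i(t)-z_i(t)|\le C\eta(1+t)\le r(t)/4$.
\end{proof}

\subsection{Monotonicity property}

For $2\le j\le N$ let $\ell_j(t)=z_j(t)-4r(t)$. This point lies between $x_{j-1}$ and $x_j$, at distance at least $3r$ from both. Its speed is $c_j-4\kappa\ge c_j/2$.

\begin{lemma}\label{mono}
For $t\in[0,t_0]$ and $2\le j\le N$,
\[
\int_{\ell_j+r}^\infty(u^2+u_x^2)\le2\sum_{i\ge j}a_i^2+C\tau,\qquad
\int_{\ell_j+r}^\infty(v^2+v_x^2)\le2\sum_{i\ge j}b_i^2+C\tau.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $u$. Set
\[
\Psi(t,x)=\frac14\int_{-\infty}^{x-\ell_j(t)}e^{-|y|/2}\,dy,\qquad J(t)=\int(u^2+u_x^2)\Psi.
\]
Note that $|\Psi_{xx}|\le\Psi_x$ and $P*\Psi_x\le2\Psi_x$. By \eqref{mt} and \eqref{ut},
\[
(u^2+u_x^2)_t=2um_t+2(uu_{xt})_x=\big(uvU-u\,(P*Y)\big)_x.
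\]
Since $u,v\in\K$ and $m,n\ge0$, we have $uvU\ge0$ and $0\le Y\le u^2n+4uvm$. As $u\le C$ and $P$ is even,
\[
\int u\,(P*Y)\Psi_x\le C\int Y\Psi_x\le C\big(\langle u^2\Psi_x,v\rangle+4\langle uv\Psi_x,u\rangle\big)\le C\int u^2v\,\Psi_x.
\]
The last step uses $|u_x|\le u$ and $|v_x|\le v$. Hence
\[
\dot J\le\int\Big(Cv-\frac{c_j}2\Big)u^2\,\Psi_x.
\]
Where $|x-\ell_j|\le2r$, \eqref{good} gives $v=O(\eta)$, so the integrand is nonpositive. Elsewhere $\Psi_x\le e^{-r}$. Thus $\dot J\le Ce^{-r(t)}$, and $J(t)\le J(0)+C\tau$.

The point $\ell_j(0)$ is at distance at least $L/2$ from each $z_i^0$, so the hypothesis on $u_0$ gives $J(0)=2\sum_{i\ge j}a_i^2+O(\tau)$. Finally, $\Psi\ge1-e^{-r/2}$ for $x\ge\ell_j+r$.
\end{proof}

\subsection{Reduction to single peakons}

\begin{lemma}\label{cut}
At time $t_0$ there are points $\xi_i$ with $|\xi_i-x_i|\le1$ and
\[
\Big\|u-\sum_ia_i\varphi_{\xi_i}\Big\|+\Big\|v-\sum_ib_i\varphi_{\xi_i}\Big\|\le C\tau^{1/4}.
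\]
\end{lemma}

\begin{proof}
Since $\int(u^2+v^2)\le C$, for $2\le j\le N$ there is $y_j\in[\ell_j+r,\ell_j+2r]$ with
\[
u(y_j)^2+v(y_j)^2\le C/r\le C\tau.
\]
Put $y_1=-\infty$ and $y_{N+1}=+\infty$. Then $y_i+r\le x_i\le y_{i+1}-r$. Let $u^{(i)}$ equal $u$ between $y_i$ and $y_{i+1}$, and equal $u(y)\varphi_y$ beyond each finite endpoint $y$ of this interval. Define $v^{(i)}$ in the same way. These functions belong to $\K$, each added tail has energy $O(\tau)$, and
\begin{equation}\label{sum}
\Big\|\sum_iu^{(i)}-u\Big\|=\Big\|\sum_{j=2}^Nu(y_j)\varphi_{y_j}\Big\|\le C\tau^{1/2}.
\end{equation}
The same bound holds for $v$.

Let $p_i,q_i,H_i,F_i,D_i$ be the values of $E_u,E_v,H,F,D$ at $(u^{(i)},v^{(i)})$. By \eqref{good}, $q_i=2b_i^2+O(\eta)$. Lemma \ref{mono} for $j\ge2$, and the conservation of $E_u$ and $E_v$ for $j=1$, give
\begin{equation}\label{tails}
\Delta_j:=\sum_{i\ge j}(p_i-2a_i^2)\le C\tau,\qquad\Delta_j':=\sum_{i\ge j}(q_i-2b_i^2)\le C\tau.
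\end{equation}
The density of $F$ is a quartic form in $u,u_x,v,v_x$. On bounded subsets of $\K\times\K$ these four functions are bounded in $L^2\cap L^\infty$, so $F$ is Lipschitz there for the $H^1$ norm. Since $3F[a_i\varphi_z,b_i\varphi_z]=4c_i^2$ and $F$ is conserved,
\[
3\sum_iF_i=3F[u_0,v_0]+O(\tau)=4\sum_ic_i^2+O(\tau).
\]
Summing by parts, with $q_0=0$, we find
\begin{align*}
\sum_i(p_iq_i-H_i^2)+\sum_iD_i
&=\sum_i\Big(q_i(p_i-2a_i^2)+2a_i^2(q_i-2b_i^2)\Big)+O(\tau)\\
&=\sum_j\Big((q_j-q_{j-1})\Delta_j+2(a_j^2-a_{j-1}^2)\Delta_j'\Big)+O(\tau).
\end{align*}
Every term on the left is nonnegative, by the Cauchy--Schwarz inequality and Lemma \ref{inter}. The coefficients of $\Delta_j$ and $\Delta_j'$ lie between two positive constants, because the $a_i$ and $b_i$ increase strictly. In view of \eqref{tails}, all of $\Delta_j$, $\Delta_j'$, $p_iq_i-H_i^2$ and $D_i$ are therefore $O(\tau)$ in absolute value. As $H_i\ge0$, this gives
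\[
p_i=2a_i^2+O(\tau),\quad q_i=2b_i^2+O(\tau),\quad H_i=2a_ib_i+O(\tau),\quad D_i=O(\tau).
\]
Lemma \ref{close} with $\theta=C\tau^{1/2}$ now provides points $\xi_i$ such that
\[
\|u^{(i)}-a_i\varphi_{\xi_i}\|+\|v^{(i)}-b_i\varphi_{\xi_i}\|\le C\tau^{1/4}.
\]
Together with \eqref{sum}, this proves the stated estimate. Since $u^{(i)}(x_i)=a_i+O(\eta)$ by \eqref{near}, it also gives $e^{-|\xi_i-x_i|}=1+O(\eta)$. Hence $|\xi_i-x_i|\le1$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm2}}

The set of good times is closed in $[0,T)$, because the solution is continuous in $H^1$ and the $x_i$ stay bounded on bounded time intervals. Suppose that all times in $[0,t_0]$ are good. By Lemmas \ref{pos} and \ref{cut}, the points $\xi_i$ satisfy both inequalities of \eqref{good} strictly at $t_0$, since $r/4+1<r$ and $C\tau^{1/4}<\eta$. By continuity, all slightly later times are good. Hence every $t\in[0,T)$ is good, and Lemma \ref{cut} applies at every time. Finally, $\tau^{1/4}\le\epsilon^{1/4}+L^{-1/4}$ and $\xi_i-\xi_{i-1}\ge6r>L/2$. \qed

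\end{document}
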